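\documentclass[12pt]{article}
\title{Pseudo algebraically closed fields: twists and sieves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Kalg}{K^{alg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
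\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
  We show that an infinite perfect field $K$ is pseudo algebraically
  closed (PAC) if and only if the Mordell-Weil sieve over $K$ never
  removes anything: for every curve $C$ with a rational point and
  every prime $p$, the set $C(K)$ meets every coset of $pJ(K)$ in the
  Jacobian.  There is an analogous criterion for the Hasse principle
  with respect to finitely many valuations or orderings.  When the
  criterion fails, every finite pattern of missing cosets occurs.  As
  an application, a bounded perfect field is PAC whenever it carries a
  measure of full support which finite maps preserve up to scalars.
  This reduces the conjecture that supersimple fields are PAC to a
  statement about cosets in definable groups.  We do not settle that
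  conjecture.
\end{abstract}

\section{Introduction}

The inflators of \cite{prdf3} produce valuations on unstable dp-finite
fields, and on some fields of finite burden.  The present paper
concerns the part of the finite burden problem that valuations cannot
reach, namely the existence of rational points.

\subsection{Model-theoretic motivation}

Dp-finite fields have been classified \cite{prdf6}, and much is now
known about stable fields.  Infinite strongly stable fields are
algebraically closed \cite{jy}, and infinite stable fields of positive
characteristic are separably closed \cite{cfty}.  In characteristic 0
there is a stable counterexample \cite{newfield}, granting an
announced proof of the geometric Lang conjecture.

Finite burden is different, because it allows fields that are far from
algebraically closed and define no valuation.  Pseudofinite fields are
the first examples.  Bounded pseudo real closed and pseudo
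$p$-adically closed fields give more examples \cite{montenegro}, in
which henselianity is replaced by a local-global principle.  A
classification would therefore need two steps:
\begin{enumerate}
\item \label{step-1} Find the relevant valuations and orderings.
\item \label{step-2} Show that they are the only obstructions to
  rational points.
\end{enumerate}
Step~\ref{step-2} is open even when Step~\ref{step-1} finds nothing.
Indeed, the following well-known conjecture is open for SU-rank 1.
\begin{conjecture}\label{ss-conj}
  Every infinite supersimple field is PAC.
\end{conjecture}
Supersimple fields are perfect and bounded \cite{pp}, and have trivial
Brauer group \cite{psw}.  Rational points have been found on elliptic
and hyperelliptic curves with generic moduli \cite{mpp}, and on all
elliptic curves when there is exactly one quadratic extension
\cite{mpw}.  These arguments use cosets of definable subgroups of
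finite index, and they depend on special equations for the curves.

We will see that such cosets are enough, in principle, for all
varieties.

\subsection{The sieve}

Throughout, $K$ is an infinite perfect field.  A variety is
\emph{nice} if it is smooth, projective, and geometrically integral.
A \emph{pointed curve} is a nice curve $C$ with a point $P_0 \in
C(K)$.  We write $J$ for its Jacobian, and $j : C \to J$ for the map
$P \mapsto [P - P_0]$.

Over number fields, one studies $C(K)$ through its image in
$J(K)/nJ(K)$.  This is the Mordell-Weil sieve; see \cite{bs}.  It says
nothing directly about varieties with no points.  Nevertheless, it
detects them.

\begin{theorem}\label{thm:pac}
  The following are equivalent:
  \begin{enumerate}
  \item \label{p1} $K$ is PAC.
  \item \label{p2} For every pointed curve and every $n \ge 1$, the
    map $C(K) \to J(K)/nJ(K)$ is onto.
  \item \label{p3} For every pointed curve, every prime $p$, and all
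    $P_1, P_2 \in C(K)$, there is $P \in C(K)$ with
    \begin{equation*}
      j(P) \equiv j(P_1) + j(P_2) \pmod{pJ(K)}.
    \end{equation*}
  \end{enumerate}
  If $K$ is bounded, then the groups $J(K)/nJ(K)$ are finite, and the
  following condition is also equivalent:
  \begin{enumerate}
  \setcounter{enumi}{3}
  \item \label{p4} For every prime $p$ there is $\epsilon > 0$ such
    that for every pointed curve, the image of $C(K)$ in $J(K)/pJ(K)$
    has size at least $\epsilon \cdot |J(K)/pJ(K)|$.
  \end{enumerate}
\end{theorem}
The equivalence of the first three conditions needs no assumption on
$\Gal(K)$.  In particular, $\Gal(K)$ need not have any abelian
quotients.  Nor do we assume that $K$ is large.

\begin{corollary}
  Conjecture~\ref{ss-conj} is equivalent to the following statement:
  if $C$ is a pointed curve over an infinite supersimple field $K$,
  then $j(C(K))$ meets every coset of every definable subgroup of
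  finite index in $J(K)$.
\end{corollary}
Indeed, each $nJ(K)$ is definable of finite index, and every subgroup
of finite index contains one of them.

\subsection{Local conditions}

Now fix algebraic extensions $K_1, \ldots, K_s$ of $K$, where $s \ge
0$.  The case of interest is where they are real closures, or
henselizations at the valuations of a multi-valuation ring.  Say that
$K$ satisfies the \emph{Hasse principle} if every nice variety with a
point over each $K_i$ has a point over $K$.

Let $C$ be a pointed curve and $\varphi : B \to J$ be an \'etale
isogeny.  For $K'/K$ algebraic, set
\begin{equation*}
  Q_\varphi(K') = J(K')/\varphi(B(K')).
\end{equation*}
An element of $Q_\varphi(K')$ is \emph{attained} if it is the class of
$j(P)$ for some $P \in C(K')$.  An element of $Q_\varphi(K)$ is
\emph{locally attained} if its image in each $Q_\varphi(K_i)$ is
attained.  Our main result is a dichotomy: either the sieve is
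determined by the local conditions, or it can do anything.

\begin{theorem}\label{thm:main}
  ~
  \begin{enumerate}
  \item \label{m1} Suppose $K$ satisfies the Hasse principle.  Then
    for every pointed curve and every \'etale isogeny $\varphi$ onto
    its Jacobian, every locally attained element of $Q_\varphi(K)$ is
    attained.
  \item \label{m2} Suppose $K$ does not satisfy the Hasse principle.
    Then there is a prime $p$ with the following property.  Let $N \ge
    1$, and let $R \subseteq \Ff_p^N$ contain 0 and the standard
    basis.  Then there are a pointed curve, an \'etale isogeny
    $\varphi$ with $p \cdot Q_\varphi(K) = 0$, and an injective
    homomorphism $\iota : \Ff_p^N \to Q_\varphi(K)$ such that
    \begin{itemize}
    \item every $\iota(h)$ is locally attained, and
    \item $\iota(h)$ is attained if and only if $h \in R$.
    \end{itemize}
  \end{enumerate}
\end{theorem}

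Here is the idea.  Let $V$ be a variety without points.  A finite
Galois module $A$ acts on the power $V^A$ by translating the indices.
The twist of $V^A$ by an $A$-torsor $T$ is $V^T$, which has a point
exactly when $V$ has a point over each residue field of $T$.  We
arrange for this to hold for certain nontrivial torsors.  It fails for
the trivial one.  So the failure of $V$ to have a point becomes a
single missing twist of an \emph{abelian} cover.

\subsection{Measures}

Condition (\ref{p2}) of Theorem~\ref{thm:pac} is an equidistribution
statement in a group, so one can attack it with characters.  In
\S\ref{sec:measures} we define a \emph{conformal measure} on $K$.
Roughly, this is a compatible family of Keisler measures on the powers
of $K$, such that finite maps change the measure only by a constant
factor.  The constants are unconstrained.  We also require every
pointed curve to have positive measure, which forces $K$ to be large.

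\begin{theorem}\label{thm:measure}
  If $K$ is bounded and has a conformal measure, then $K$ is PAC.
\end{theorem}
Perfect PAC fields with free Galois group of finite rank carry such
measures \cite{cdm,cr}; see Example~\ref{ex:free}.
Theorem~\ref{thm:measure} is a converse.  Its proof does not use the
Weil estimates.

\subsection{Related work}

The closest result we know of is Koll\'ar's criterion \cite{kollar},
which tests the PAC property on projective plane curves.  Like the
classical criteria in \cite{fj}, it asks for points on curves which
are not known to have any.

Several ingredients below are borrowed.  The action of $A$ on $V^A$ is
a geometric form of the wreath products used in field arithmetic, for
example in \cite{haran}.  Srinivasan \cite{srinivasan} used Weil
restrictions to control rational points in large extensions.  We make
the action free by the method of Godeaux and Serre.  The argument of
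\S\ref{sec:measures} is modeled on the large sieve inequalities that
come from Rankin-Selberg convolutions, as in \cite{dk}.

\subsection{Directions for future work}

The goal was Conjecture~\ref{ss-conj}, and the results here fall short
of it.  We have not derived any of the conditions of
Theorem~\ref{thm:pac} from supersimplicity.  We also do not know how
to prove that a supersimple field is large, or how to construct a
measure on it.  Condition (\ref{p4}) looks like the most promising
target, because it tolerates the loss of any constant factor.

\subsection{Notation and conventions}

A field is \emph{bounded} if it has finitely many separable extensions
of each degree.  ``Definable'' means definable with parameters in the
language of rings.  A \emph{finite module} over a field $E$ is a
finite \'etale commutative group scheme.  We identify finite \'etale
$E$-schemes with finite $\Gal(E)$-sets.  All algebraic extensions of
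$K$ are perfect, and we use this without comment.

\subsection{Outline}

Section~\ref{sec:torsors} passes from abelian covers of varieties to
isogenies of Jacobians.  Section~\ref{sec:forbid} contains the main
construction.  Theorems~\ref{thm:pac} and \ref{thm:main} are proved in
\S\ref{sec:criterion}, and Theorem~\ref{thm:measure} in
\S\ref{sec:measures}.

\section{Torsors}\label{sec:torsors}

Let $A$ be a finite module over $K$, and $\widetilde{U} \to U$ be an
$A$-torsor.  For $u \in U(K')$, let $\cl(u) \in H^1(K',A)$ be the
class of the fiber over $u$.  We will use the following observation.

\begin{remark}\label{rem:class}
  Let $T$ be an $A$-torsor over $K'$.  Then $[T] \in \cl(U(K'))$ if
  and only if there is an $A$-equivariant $K'$-morphism $T \to
  \widetilde{U}_{K'}$.  Indeed, such a morphism induces a point
  $\Spec K' = T/A \to U$, and identifies $T$ with the fiber over it.
\end{remark}

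\begin{fact}\label{fact:cft}
  Let $C$ be a pointed curve.
  \begin{enumerate}
  \item \label{cft1} Over $\Kalg$, the pullback along $j$ of a
    connected finite \'etale cover of $J$ is connected.
  \item \label{cft2} Let $\widetilde{C} \to C$ be a geometrically
    connected torsor under a finite module $A$, with $\cl(P_0) = 0$.
    Then $\widetilde{C}$ is the pullback along $j$ of an \'etale
    isogeny $\varphi : B \to J$ with kernel $A$.
  \end{enumerate}
\end{fact}
Over $\Kalg$, this is \cite[Proposition~9.1]{milne} together with the
Lang-Serre theorem that connected finite \'etale covers of abelian
varieties are isogenies.  A rational point over $P_0$ makes the
isogeny unique, so it descends to $K$.

In the situation of (\ref{cft2}), the connecting homomorphisms give
injections
\begin{equation}\label{delta}
  \delta : Q_\varphi(K') \hookrightarrow H^1(K',A), \qquad
  \delta(j(P)) = \cl(P) \textrm{ for } P \in C(K').
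\end{equation}
They are compatible with extension of $K'$.

\begin{definition}
  A \emph{good cover} is a torsor $\widetilde{U} \to U$ under a finite
  module, such that
  \begin{itemize}
  \item $\widetilde{U}$ is smooth and geometrically integral, of
    positive dimension;
  \item $U$ is open in a geometrically integral projective variety
    $\overline{U}$, and $\overline{U} \setminus U$ has codimension at
    least 2.
  \end{itemize}
\end{definition}
A finite product of good covers is a good cover.

\begin{lemma}\label{lem:bertini}
  Let $\widetilde{U} \to U$ be a good cover, and $S$ be a finite set
  of closed points of $U$.  Then there is a nice curve $C \subseteq U$
  containing $S$, whose preimage in $\widetilde{U}$ is geometrically
  connected.
\end{lemma}
\begin{proof}
  Let $n = \dim U$, and embed $\overline{U}$ in a projective space.
  Let $\Lambda$ be the space of forms of some large degree vanishing
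  on $S$.  Then $\Lambda$ defines an immersion of $\overline{U}
  \setminus S$, and generates the cotangent space of $U$ at each
  geometric point of $S$.  Let $C$ be cut out of $\overline{U}$ by $n
  - 1$ general members of $\Lambda$.  These can be chosen over $K$,
  because $K$ is infinite.

  The set $\overline{U} \setminus U$ has dimension at most $n - 2$ and
  contains no base point, so $C$ misses it.  By Bertini's theorem, $C$
  is a smooth curve away from $S$.  It is a smooth curve along $S$ by
  the condition on cotangent spaces.  So the preimage $\widetilde{C}$
  is smooth of pure dimension 1.

  Finally, apply Bertini's irreducibility theorem
  \cite[Th\'eor\`eme~6.3]{jouanolou}, $n - 1$ times, to the
  quasi-finite map that $\Lambda$ defines on the preimage of $U
  \setminus S$.  It shows that $\widetilde{C}$ is geometrically
  irreducible after deleting finitely many points.  Therefore
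  $\widetilde{C}$ and $C$ are geometrically integral.
\end{proof}

\section{Forbidding a twist}\label{sec:forbid}

This section is devoted to the following proposition.

\begin{proposition}\label{prop:forbid}
  Suppose $K$ does not satisfy the Hasse principle.  Then there is a
  prime $p$ with the following property.  For any $N \ge 1$ and any $R
  \subseteq \Ff_p^N$, there are a finite module $A$ killed by $p$, a
  good cover $\widetilde{U} \to U$ with group $A$, and an injective
  homomorphism
  \begin{equation*}
    \Ff_p^N \to H^1(K,A), \qquad h \mapsto c_h
  \end{equation*}
  such that
  \begin{enumerate}
  \item $c_h \in \cl(U(K))$ if and only if $h \in R$;
  \item for all $h$ and $i$, the restriction of $c_h$ to $K_i$ lies in
    $\cl(U(K_i))$.
  \end{enumerate}
\end{proposition}

Fix a nice variety $V$ with $V(K) = \emptyset$ and $V(K_i) \ne
\emptyset$ for all $i$.  We first build the cover over a finite
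extension of $K$, and then restrict scalars.

\subsection{A minimal subgroup}

Choose a finite Galois extension $L/K$ with $V(L) \ne \emptyset$.  Let
$H \le \Gal(L/K)$ be minimal among the subgroups with $V(L^H) =
\emptyset$.  Then $H \ne 1$.  Set $E = L^H$, and let $p$ be a prime
dividing $|H|$.  Note that $p$ does not depend on $N$ or $R$.

Let $\Gal(E)$ act on the group ring $\Ff_p[H]$ through left
multiplication by $H$.  For $a \in \Ff_p$, let $D_a$ be the set of
elements whose coefficients sum to $a$.  For $h \in \Ff_p^N$, let
\begin{equation*}
  T_h = D_{h_1} \times \cdots \times D_{h_N}, \qquad M = T_0.
\end{equation*}
Then $M$ is a nonzero finite module over $E$, killed by $p$, and each
$T_h$ is an $M$-torsor.  Addition
\begin{equation}\label{addition}
  T_h \times T_{h'} \to T_{h + h'}
\end{equation}
identifies $T_{h+h'}$ with the quotient of $T_h \times T_{h'}$ by the
relation $(\tau + m, \tau') \sim (\tau, \tau' + m)$, for $m \in M$.
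So $h \mapsto [T_h]$ is a homomorphism to $H^1(E,M)$.

\begin{lemma}\label{lem:maps}
  If $h \ne 0$, then $T_h$ is a nontrivial torsor, and there is an
  $E$-morphism $T_h \to V_E$.  There is no $E$-morphism $T_0 \to V_E$.
\end{lemma}
\begin{proof}
  The $H$-invariant elements of $\Ff_p[H]$ are the multiples of
  $\sum_{x \in H} x$.  They all lie in $D_0$, because $p$ divides
  $|H|$.  So if $h \ne 0$, then $H$ has no fixed point in $T_h$.  Thus
  $T_h$ is nontrivial, and is a disjoint union of schemes $\Spec
  L^{H'}$ for proper subgroups $H' < H$.  By minimality of $H$, each
  of these maps to $V_E$.

  On the other hand, $T_0$ has the $E$-point 0, while $V(E) =
  \emptyset$.
\end{proof}

\subsection{The cover over $E$}

For a nice $E$-variety $X$ and a finite \'etale $E$-scheme $T$, let
$\Map(T,X)$ be the Weil restriction $\Res_{T/E}(X_T)$.  Its geometric
points are the functions from $T(\Kalg)$ to $X(\Kalg)$.
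Geometrically it is a power of $X$, so it is nice.  The module $M$
acts on $\Map(T_h,X)$ by
\begin{equation*}
  (m \cdot f)(\tau) = f(\tau + m).
\end{equation*}

\begin{lemma}\label{lem:adjoint}
  Over any algebraic extension of $E$, the $M$-equivariant morphisms
  $T_h \to \Map(T_{h'},X)$ are exactly the maps
  \begin{equation*}
    \tau \mapsto \left( \tau' \mapsto w(\tau + \tau') \right),
  \end{equation*}
  where $w$ is a morphism $T_{h + h'} \to X$.
\end{lemma}
\begin{proof}
  A morphism $T_h \to \Map(T_{h'},X)$ is the same as a morphism $f :
  T_h \times T_{h'} \to X$.  Equivariance says that $f(\tau + m,\tau')
  = f(\tau, \tau' + m)$.  This holds exactly when $f$ factors through
  (\ref{addition}).
\end{proof}

Now define
\begin{equation*}
  Y = \Map(M,\Pp^2) \times \prod_{g \in \Ff_p^N \setminus R} \Map(T_{-g},V_E),
\end{equation*}
with the diagonal action of $M$.  The factor indexed by $g$ will
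forbid the class $[T_g]$.  The first factor is there to make the
action almost free.

Let $Y^\circ \subseteq Y$ be the open set of points with trivial
geometric stabilizer.  A nonzero $m \in M(\Kalg)$ permutes the
coordinates of $(\Pp^2)^{|M|}$ in cycles of length $p$.  So its fixed
locus has codimension
\begin{equation*}
  2|M|(1 - 1/p) \ge 2(p-1) \ge 2.
\end{equation*}
Thus $Y \setminus Y^\circ$ has codimension at least 2.  The quotient
$Y/M$ is a geometrically integral projective variety, and $Y \to Y/M$
is finite.  Setting $W = Y^\circ/M$, we see that $Y^\circ \to W$ is a
good cover over $E$.

\begin{lemma}\label{lem:over-e}
  Let $h \in \Ff_p^N$.
  \begin{enumerate}
  \item $[T_h] \in \cl(W(E))$ if and only if $h \in R$.
  \item If $E'/E$ is algebraic and $V(E') \ne \emptyset$, then the
    restriction of $[T_h]$ to $E'$ lies in $\cl(W(E'))$.
  \end{enumerate}
\end{lemma}
\begin{proof}
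  By Remark~\ref{rem:class}, we must decide when there is an
  equivariant morphism $T_h \to Y^\circ$.

  Since $E$ is infinite, there is a closed immersion $w : T_h \to
  \Pp^2$.  By Lemma~\ref{lem:adjoint}, it gives an equivariant
  morphism $T_h \to \Map(M,\Pp^2)$.  Every point in the image is an
  injective function on $M(\Kalg)$, and so has trivial stabilizer.
  Therefore an equivariant morphism $T_h \to Y^\circ$ exists if and
  only if there is one from $T_h$ to each of the other factors.

  By Lemma~\ref{lem:adjoint} again, this happens if and only if
  $T_{h-g}$ maps to $V$ for every $g \notin R$.  Over $E$,
  Lemma~\ref{lem:maps} shows that this means $h \ne g$ for every $g
  \notin R$, i.e., $h \in R$.  Over $E'$ the required maps always
  exist, because we can take constant maps.
\end{proof}

\subsection{Restriction of scalars}

\begin{proof}[Proof of Proposition~\ref{prop:forbid}]
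  Let
  \begin{equation*}
    A = \Res_{E/K} M, \qquad \widetilde{U} = \Res_{E/K} Y^\circ,
    \qquad U = \Res_{E/K} W.
  \end{equation*}
  Over $\Kalg$, the map $\widetilde{U} \to U$ is the product of the
  $[E:K]$ conjugates of $Y^\circ \to W$.  So it is a good cover with
  group $A$, and we can take $\overline{U} = \Res_{E/K}(Y/M)$.

  If $K'/K$ is algebraic, write $E \otimes_K K'$ as a product of
  fields $E'_k$.  By the definition of Weil restriction and Shapiro's
  lemma,
  \begin{equation*}
    U(K') = \prod_k W(E'_k), \qquad H^1(K',A) = \prod_k H^1(E'_k,M).
  \end{equation*}
  These identifications commute with $\cl$, because Weil restriction
  commutes with taking fibers.

  Let $c_h \in H^1(K,A)$ correspond to $[T_h] \in H^1(E,M)$.  The
  homomorphism $h \mapsto c_h$ is injective by Lemma~\ref{lem:maps}.
  Taking $K' = K$, the first assertion follows from the first part of
  Lemma~\ref{lem:over-e}.  If $K' = K_i$, then each $E'_k$ contains a
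  copy of $K_i$, and so $V(E'_k) \ne \emptyset$.  The second assertion
  then follows from the second part of Lemma~\ref{lem:over-e}.
\end{proof}

\section{The sieve criterion}\label{sec:criterion}

\subsection{The Hasse principle}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  (\ref{m1}).  Given $x \in J(K)$, let
  \begin{equation*}
    C_x = \{(P,b) \in C \times B : j(P) = x + \varphi(b)\}.
  \end{equation*}
  This is the pullback along $j$ of the connected \'etale cover $b
  \mapsto x + \varphi(b)$.  By Fact~\ref{fact:cft}.\ref{cft1}, it is a
  nice curve.  For any $K'$, the class of $x$ in $Q_\varphi(K')$ is
  attained if and only if $C_x(K') \ne \emptyset$.  Now apply the
  Hasse principle to $C_x$.

  (\ref{m2}).  Take $p$, $A$, $U$, and $c_h$ from
  Proposition~\ref{prop:forbid}.  Choose points
  \begin{itemize}
  \item $u_h \in U(K)$ of class $c_h$, for each $h \in R$;
  \item $u_{h,i} \in U(K_i)$ whose class is the restriction of $c_h$,
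    for each $h \in \Ff_p^N$ and each $i$.
  \end{itemize}
  As the $K_i$ are algebraic over $K$, these points lie over finitely
  many closed points of $U$.  By Lemma~\ref{lem:bertini}, they all lie
  on a nice curve $C \subseteq U$ with geometrically connected
  preimage.  Take $P_0 = u_0$, which has class 0.  Then
  Fact~\ref{fact:cft}.\ref{cft2} gives an \'etale isogeny $\varphi$
  with kernel $A$, and the injections $\delta$ of (\ref{delta}).  In
  particular $p \cdot Q_\varphi(K) = 0$.

  The subgroup $\delta(Q_\varphi(K))$ contains $c_h$ for $h \in R$.
  As $R$ contains a basis, it contains every $c_h$.  So we may define
  $\iota(h) = \delta^{-1}(c_h)$.  By (\ref{delta}), the element
  $\iota(h)$ is attained if and only if $c_h \in \cl(C(K))$.  If $h
  \in R$, this holds because of $u_h$.  If $h \notin R$, it fails
  because $C \subseteq U$.  Finally, the points $u_{h,i}$ show that
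  every $\iota(h)$ is locally attained.
\end{proof}

\subsection{PAC fields}

For the rest of the paper, $s = 0$.  The Hasse principle now says that
every nice variety has a rational point.  The next lemma is standard,
but we include the short proof.

\begin{lemma}\label{lem:nice}
  If every nice curve over $K$ has a $K$-point, then $K$ is PAC.
\end{lemma}
\begin{proof}
  It suffices to show that every nice curve has infinitely many
  $K$-points \cite[\S11.2]{fj}.  Suppose $C(K)$ is finite.  Then $K$
  is not algebraically closed, so there is a monic irreducible $f \in
  K[T]$ of degree at least 2.  Choose a closed point $Q$ of $C$ that
  is not rational.  By weak approximation, there is a monic $F \in
  K(C)[T]$ of the same degree as $f$ which is Eisenstein at $Q$, and
  which is integral with reduction $f$ at every point of $C(K)$.

  Since $K$ is perfect, $F$ is Eisenstein at each geometric point over
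  $Q$.  So $F$ is irreducible over $\Kalg(C)$, and $K(C)[T]/(F)$ is
  the function field of a nice curve $C'$.  Above each point of $C(K)$
  there is a single point of $C'$, with residue field $K[T]/(f)$.
  Thus $C'(K) = \emptyset$, a contradiction.
\end{proof}

\begin{remark}\label{rem:n}
  For any $n \ge 1$ there is an \'etale isogeny $\varphi : B \to J$
  with $\varphi(B(K)) = nJ(K)$.  To see this, let $B$ be the quotient
  of $J$ by the identity component of $J[n]$.  Multiplication by $n$
  factors as a purely inseparable isogeny $J \to B$, followed by an
  \'etale isogeny $\varphi$.  The first map is bijective on
  $K$-points, because $K$ is perfect.

  In particular, $J(K)/nJ(K)$ embeds in $H^1(K,\ker \varphi)$.  If $K$
  is bounded, then $H^1(K,A)$ is finite for every finite module $A$
  \cite[III, \S4.1]{serre}.  So in that case $J(K)/nJ(K)$ is finite.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:pac}]
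  The implication (\ref{p1})$\implies$(\ref{p2}) follows from
  Theorem~\ref{thm:main}.\ref{m1} and Remark~\ref{rem:n}.  Clearly
  (\ref{p2}) implies (\ref{p3}), and implies (\ref{p4}) when $K$ is
  bounded.

  Now suppose $K$ is not PAC.  By Lemma~\ref{lem:nice}, the Hasse
  principle fails.  Apply Theorem~\ref{thm:main}.\ref{m2} with $N = 2$
  and $R = \{0,e_1,e_2\}$.  Then $\iota(e_1)$ and $\iota(e_2)$ are
  attained by points $P_1$ and $P_2$, but their sum is not attained.
  Since $Q_\varphi(K)$ is a quotient of $J(K)/pJ(K)$, condition
  (\ref{p3}) fails.

  Suppose in addition that $K$ is bounded.  Let $\widetilde{U} \to U$
  be the cover of Proposition~\ref{prop:forbid} for the same $N$ and
  $R$.  Let $\Sigma = \cl(U(K))$, and let $G$ be the subgroup of the
  finite group $H^1(K,A)$ generated by $\Sigma$.  Then $0 \in \Sigma$.
  Moreover $\Sigma \ne G$, because $c_{e_1 + e_2} \in G \setminus
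  \Sigma$.

  For $k \ge 1$, consider the good cover $\widetilde{U}^k \to U^k$.
  Choose a $K$-point of $U^k$ for each class in $\Sigma^k$, and a
  curve $C$ through these points as in Lemma~\ref{lem:bertini}.  Take
  $P_0$ to be the point of class 0.  Then (\ref{delta}) gives a
  homomorphism
  \begin{equation*}
    J(K)/pJ(K) \to H^1(K,A)^k
  \end{equation*}
  under which $C(K)$ maps onto $\Sigma^k$.  Its image contains the
  group generated by $\Sigma^k$, which is $G^k$ because $0 \in
  \Sigma$.  The nonempty fibers of a homomorphism all have the same
  size.  So the proportion of $J(K)/pJ(K)$ met by $C(K)$ is at most
  $(|\Sigma|/|G|)^k$.  As $k$ is arbitrary, (\ref{p4}) fails.
\end{proof}

\section{Conformal measures}\label{sec:measures}

\subsection{The definition}

Suppose we are given, for each $m \ge 1$, a finitely additive
probability measure $\mu_m$ on the definable subsets of $K^m$, for
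which proper subvarieties are null.  We only integrate functions that
take finitely many values, each on a definable set.

Let $X$ be a geometrically integral variety of dimension $m$.  A
\emph{chart} on $X$ is a dominant rational map $f : X \dashrightarrow
\Aa^m$ such that the extension of function fields is finite and
separable.  For definable $Z \subseteq X(K)$, set
\begin{equation*}
  (f^*\mu)(Z) = \int |Z \cap X_0 \cap f^{-1}(y)| \, d\mu_m(y),
\end{equation*}
where $X_0$ is a dense open set on which $f$ is defined and
quasi-finite.  This is a finite measure.  It does not depend on $X_0$,
and proper subvarieties of $X$ are null.

\begin{definition}\label{def:conformal}
  The family $(\mu_m)$ is a \emph{conformal measure} if the following
  hold:
  \begin{enumerate}
  \item \label{c1} $\mu_m(Z_1 \times \cdots \times Z_m) = \mu_1(Z_1)
    \cdots \mu_1(Z_m)$ for definable $Z_i \subseteq K$.
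  \item \label{c2} If $f$ and $g$ are charts on the same variety, then
    $f^*\mu = c \cdot g^*\mu$ for some real $c > 0$.
  \item \label{c3} If $f$ is a chart on a pointed curve $C$, then
    $(f^*\mu)(C(K)) > 0$.
  \end{enumerate}
\end{definition}

\begin{example}\label{ex:free}
  Let $K$ be perfect and PAC, with $\Gal(K)$ free on $\sigma_1,
  \ldots, \sigma_e$.  Lifting the $\sigma_i$ at random to $\Gal(K(X))$
  gives a probability measure $\mu_X$ on the definable subsets of
  $X(K)$.  See \cite{cr}, and \cite{cdm} for $e = 1$.  If $f$ is a
  chart of degree $d$, then a random lift fixes any given one of the
  $d$ sheets with probability $d^{-e}$.  So $f^*\mu = d^{1-e} \mu_X$.
  Thus the constants in (\ref{c2}) really do occur when $e \ne 1$.
  This example is not used below.
\end{example}

Fix a conformal measure, and assume that $K$ is bounded.

\begin{lemma}\label{lem:invariant}
  If $f$ is a chart on $X$, then every birational automorphism
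  $\theta$ of $X$ over $K$ preserves $f^*\mu$.
\end{lemma}
\begin{proof}
  The map $f \circ \theta$ is another chart, and $((f \circ
  \theta)^*\mu)(Z) = (f^*\mu)(\theta Z)$.  The two measures are
  proportional and have the same finite total mass.  So they are
  equal.
\end{proof}

\subsection{Fiber products of translates}

Fix a pointed curve $C$ of positive genus, an integer $n \ge 1$, and a
nontrivial character
\begin{equation*}
  \chi : J(K)/nJ(K) \to \Cc^\times.
\end{equation*}
The level sets of $\chi$ are definable, by Remark~\ref{rem:n}.  For a
divisor $D$ on $C$ defined over $K$, write $\chi(D)$ for the value of
$\chi$ on the class of $D - (\deg D) P_0$.

Choose $d$ prime to $n$, and large enough that $dP_0$ is very ample.
Take a section $s_0$ of $\mathcal{O}(dP_0)$ with a simple zero at
$P_0$, and a section $s_1$ having no zero in common with $s_0$.  Then
$t = s_1/s_0$ is a map $C \to \Pp^1$ of degree $d$ with a simple pole
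at $P_0$.  In particular, $t$ is separable.

For $a, b \in K$, let $X'_{a,b} \subseteq C \times C$ be the fiber
product of the two maps $t + a$ and $t + b$ from $C$ to $\Pp^1$.  It
depends only on $a - b$.

\begin{lemma}\label{lem:fiber}
  There are a finite set $\Delta \subseteq K$ and an integer $\gamma
  \ge 0$ with the following property.  If $a - b \notin \Delta$, then
  $X'_{a,b}$ is geometrically integral, and its normalization is a
  nice curve of genus at most $\gamma$ with a $K$-point.
\end{lemma}
\begin{proof}
  Let $C^\circ$ be the complement of the poles of $t$.  The curve
  $X'_{a,b}$ is finite and flat over $C$, so it is the closure of the
  fiber over $c = a - b$ of the map
  \begin{equation*}
    C^\circ \times C^\circ \to \Aa^1, \qquad (P,Q) \mapsto t(Q) - t(P).
  \end{equation*}
  The functions $x = 1/t(P)$ and $y = 1/t(Q)$ are local coordinates at
  $(P_0,P_0)$.  There the curve has the equation $x - y = cxy$.  So
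  $(P_0,P_0)$ is a smooth rational point of it, for every value of
  $c$, including the generic one.

  The generic fiber is integral, because $C^\circ \times C^\circ$ is
  integral.  An integral curve with a smooth rational point is
  geometrically integral.  Hence all but finitely many fibers are
  geometrically integral.

  Finally, the curves $X'_{a,b}$ are pullbacks of linearly equivalent
  divisors on $\Pp^1 \times \Pp^1$.  So they all have the same
  arithmetic genus, which bounds the genus of their normalizations.
\end{proof}

Fix $m > 2\gamma$.  Identify $K^m$ with the set of monic polynomials
of degree $m$.  For squarefree $F \in K^m$, let $Z(F)$ be its divisor
of zeros, and define
\begin{equation*}
  \alpha_a(F) = \sum_{(t+a)_* D = Z(F)} \chi(D).
\end{equation*}
The sum is over effective divisors $D$ on $C$ defined over $K$.  Set
$\alpha_a(F) = 0$ when $F$ is not squarefree.  Then $\alpha_a$ takes
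finitely many values, each on a definable set, and
\begin{equation}\label{alpha}
  |\alpha_a(F)| \le d^m, \qquad \alpha_a(F(T)) = \alpha_0(F(T+a)).
\end{equation}

\begin{lemma}[Orthogonality]\label{lem:orth}
  If $a - b \notin \Delta$, then $\int \alpha_a \overline{\alpha_b} \,
  d\mu_m = 0$.
\end{lemma}
\begin{proof}
  Let $X$ be the normalization of $X'_{a,b}$.  Let $\pi_1, \pi_2 : X
  \to C$ be the projections, which have degree $d$.  Let $u = t \circ
  \pi_1 + a = t \circ \pi_2 + b$.  Define a character of $\Pic(X)$ by
  \begin{equation*}
    \psi(D) = \chi(\pi_{1*}D) \cdot \overline{\chi(\pi_{2*}D)}.
  \end{equation*}

  First, $\psi$ is nontrivial in degree 0.  Choose a divisor $D_0$ of
  degree 0 on $C$ with $\chi(D_0) \ne 1$.  After moving $D_0$ in its
  class, we may assume it avoids any given finite set of points.  Let
  $D_1 = \pi_1^*D_0$.  Then
  \begin{equation*}
    \pi_{1*}D_1 = d \cdot D_0, \qquad \pi_{2*}D_1 = (t+b)^*(t+a)_*D_0.
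  \end{equation*}
  The second divisor is principal, being the pullback of a divisor of
  degree 0 on $\Pp^1$.  So $\psi(D_1) = \chi(D_0)^d$.  This is not 1,
  because $d$ is prime to $n$.

  The $K$-points of $\Sym^m X$ are the effective divisors of degree
  $m$ defined over $K$.  The curve $X$ has a $K$-point, and $m$
  exceeds twice its genus.  So by Riemann-Roch and the existence of a
  Poincar\'e bundle, $\Sym^m X$ is the projectivization of a vector
  bundle on the Picard variety $\Pic^m X$.  This bundle is trivial
  over a dense open set.  Hence translation by $D_1$ on $\Pic^m X$
  lifts to a birational automorphism $\theta$ of $\Sym^m X$ over $K$.
  Where $\theta$ is defined, we have
  \begin{equation*}
    \psi(\theta(D)) = \psi(D_1) \psi(D).
  \end{equation*}

  Since $u$ is separable, pushforward along $u$ gives a chart $f$ on
  $\Sym^m X$, sending $D$ to the monic polynomial with divisor of
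  zeros $u_*D$.  By Lemma~\ref{lem:invariant},
  \begin{equation*}
    \int \psi \, d(f^*\mu) = \psi(D_1) \int \psi \, d(f^*\mu).
  \end{equation*}
  So this integral vanishes.

  It remains to identify the integral.  Outside a proper subvariety of
  $K^m$, the polynomial $F$ is squarefree and none of its roots is a
  branch point of $t + a$ or $t + b$.  A $K$-point of $f^{-1}(F)$ is
  then a Galois-equivariant choice of a geometric point of $X$ above
  each root.  Above these roots $X$ agrees with the fiber product.  So
  such a choice is the same as a pair of equivariant choices, one for
  $t + a$ and one for $t + b$.  It follows that
  \begin{equation*}
    \sum_{f(D) = F} \psi(D) = \alpha_a(F) \overline{\alpha_b(F)}.
  \end{equation*}
  Integrating over $F$ gives the lemma.
\end{proof}

\subsection{Equidistribution}

\begin{proposition}\label{prop:equi}
  $\int \chi(j(P)) \, d(t^*\mu)(P) = 0$.
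\end{proposition}
\begin{proof}
  Let $\beta$ be the indicator function of the set of $F \in K^m$
  having $m$ distinct roots in $K$.  The substitution $F(T) \mapsto
  F(T+a)$ is an automorphism of $\Aa^m$.  It preserves $\beta$, and it
  preserves $\mu_m$ by Lemma~\ref{lem:invariant}.  So by
  (\ref{alpha}), the number
  \begin{equation*}
    I = \int \alpha_a \beta \, d\mu_m
  \end{equation*}
  does not depend on $a$.

  Given $r \ge 1$, choose $a_1, \ldots, a_r \in K$ with $a_i - a_k
  \notin \Delta$ for $i \ne k$.  By Cauchy-Schwarz and
  Lemma~\ref{lem:orth},
  \begin{equation*}
    r^2 |I|^2 = \left| \int \beta \sum_{i=1}^r \alpha_{a_i} \, d\mu_m \right|^2
    \le \int \left| \sum_{i=1}^r \alpha_{a_i} \right|^2 d\mu_m
    = \sum_{i=1}^r \int |\alpha_{a_i}|^2 \, d\mu_m \le r d^{2m}.
  \end{equation*}
  As $r$ is arbitrary, $I = 0$.

  For $x \in K$, let
  \begin{equation*}
    S(x) = \sum_{P \in C(K),\ t(P) = x} \chi(j(P)).
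  \end{equation*}
  Let $\rho : \Aa^m \to \Aa^m$ send $(x_1,\ldots,x_m)$ to $\prod_i (T
  - x_i)$.  When the $x_i$ are distinct,
  \begin{equation*}
    \alpha_0(\rho(x_1,\ldots,x_m)) = S(x_1) \cdots S(x_m).
  \end{equation*}
  Both $\rho$ and the identity are charts on $\Aa^m$.  So $\rho^*\mu =
  c \cdot \mu_m$ for some $c > 0$.  A squarefree $F$ has $m! \cdot
  \beta(F)$ rational preimages under $\rho$.  Using
  Definition~\ref{def:conformal}.\ref{c1}, we get
  \begin{equation*}
    0 = m! \cdot I = \int (\alpha_0 \circ \rho) \, d(\rho^*\mu)
    = c \left( \int S \, d\mu_1 \right)^m.
  \end{equation*}
  Therefore $\int S \, d\mu_1 = 0$, which is the desired statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
  We verify condition (\ref{p2}) of Theorem~\ref{thm:pac}.  There is
  nothing to check in genus 0.  Otherwise, fix $C$ and $n$, and choose
  $t$ as above; this choice does not involve $\chi$.  Push $t^*\mu$
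  forward to the finite group $J(K)/nJ(K)$.  By
  Proposition~\ref{prop:equi}, every nontrivial character has integral
  0.  So all elements of the group have the same mass.  The total mass
  is positive by Definition~\ref{def:conformal}.\ref{c3}.  Therefore
  every element is the image of a point of $C(K)$, and $K$ is PAC by
  Theorem~\ref{thm:pac}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bs} N. Bruin and M. Stoll.  The Mordell-Weil sieve: proving
  non-existence of rational points on curves.  \emph{LMS
    J. Comput. Math.} 13, 2010.

\bibitem{cdm} Z. Chatzidakis, L. van den Dries, and A. Macintyre.
  Definable sets over finite fields.  \emph{J. Reine Angew. Math.}
  427, 1992.

\bibitem{cr} Z. Chatzidakis and N. Ramsey.  Measures on perfect
  $e$-free PAC fields.  arXiv preprint.

\bibitem{newfield} G. Conant, J. Freitag, C. Terry, C.-M. Tran,
  E. Walsberg, and J. Ye.  A new stable field.  arXiv:2612.31953,
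  2026.

\bibitem{cfty} G. Conant, J. Freitag, C. Terry, and J. Ye.  Progress
  on the stable fields conjecture.  arXiv:2611.31356, 2026.

\bibitem{dk} W. Duke and E. Kowalski.  A problem of Linnik for
  elliptic curves and mean-value estimates for automorphic
  representations.  \emph{Invent. Math.} 139, 2000.

\bibitem{fj} M. Fried and M. Jarden.  \emph{Field Arithmetic}, third
  edition.  Springer, 2008.

\bibitem{haran} D. Haran.  Hilbertian fields under separable algebraic
  extensions.  \emph{Invent. Math.} 137, 1999.

\bibitem{prdf3} W. Johnson.  Dp-finite fields III: inflators and
  directories.  arXiv preprint, 2019.

\bibitem{prdf6} W. Johnson.  Dp-finite fields VI: the dp-finite Shelah
  conjecture.  arXiv:2005.13989, 2020.

\bibitem{jy} W. Johnson and J. Ye.  Strongly stable fields.
  arXiv:2610.41430, 2026.

\bibitem{jouanolou} J.-P. Jouanolou.  \emph{Th\'eor\`emes de Bertini
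  et applications}.  Birkh\"auser, 1983.

\bibitem{kollar} J. Koll\'ar.  Algebraic varieties over PAC fields.
  \emph{Israel J. Math.} 161, 2007.

\bibitem{mpp} A. Martin-Pizarro and A. Pillay.  Elliptic and
  hyperelliptic curves over supersimple fields, 2004.

\bibitem{mpw} A. Martin-Pizarro and F. O. Wagner.  Supersimplicity and
  quadratic extensions.  \emph{Arch. Math. Logic} 48, 2009.

\bibitem{milne} J. S. Milne.  Jacobian varieties.  In \emph{Arithmetic
  Geometry}.  Springer, 1986.

\bibitem{montenegro} S. Montenegro.  Pseudo real closed fields, pseudo
  $p$-adically closed fields and NTP$_2$.  \emph{Ann. Pure
    Appl. Logic} 168, 2017.

\bibitem{pp} A. Pillay and B. Poizat.  Corps et chirurgie.
  \emph{J. Symbolic Logic} 60, 1995.

\bibitem{psw} A. Pillay, T. Scanlon, and F. O. Wagner.  Supersimple
  fields and division rings.  \emph{Math. Res. Lett.} 5, 1998.

\bibitem{serre} J.-P. Serre.  \emph{Galois Cohomology}.  Springer,
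  1997.

\bibitem{srinivasan} P. Srinivasan.  A virtually ample field that is
  not ample.  \emph{Israel J. Math.} 234, 2019.

\end{thebibliography}

\end{document}
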